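\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{bott}{Bott's formula}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\edg}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\lB}[1]{{}^{#1}\!B}
\newcommand{\rB}[1]{B^{#1}}

\title{A short proof of the recursion for Laman numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

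\begin{document}

\begin{abstract}
Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho discovered a recursion
that counts the complex realizations of a Laman graph in the plane. We give a
short proof of it. Bott's residue formula expresses the count as a sum, over all
orderings of the edges, of rational functions with one variable per edge. The
recursion appears when one of the variables tends to infinity.
\end{abstract}
\maketitle

\section*{Introduction}

Suppose that a length is prescribed for each edge of a graph. A
\emph{realization} places the vertices in the plane so that these lengths are
respected, and two realizations are identified when they differ by a direct
isometry. A triangle, for instance, has two realizations, which are mirror images
of each other, and two triangles glued along an edge have four. If complex
coordinates are allowed, all general choices of lengths give the same count. By
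a theorem of Pollaczek-Geiringer~\cite{PG27} and Laman~\cite{Lam70}, this count
is finite and nonzero precisely for \emph{Laman graphs}: those with $v$ vertices
and $2v-3$ edges in which any $k\geq2$ vertices span at most $2k-3$ edges. The
count is then called the \emph{Laman number} of the graph. We are concerned with
the following question:
\begin{quote}
\emph{Why do Laman numbers obey a recursion by deletion and contraction of sets
of edges?}
\end{quote}

\subsection*{State of the art}
Upper bounds for Laman numbers were obtained from determinantal
varieties~\cite{BS04} and from mixed volumes~\cite{ST10}. Capco, Gallet,
Grasegger, Koutschan, Lubbes and Schicho extended the Laman number to pairs of
graphs, which they call bigraphs, and proved an exact recursion
\cite[Theorem~4.7]{CGG18}. Their proof passes to Puiseux series and sorts the
solutions by their valuations. A lifting lemma matches each class with the
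solutions for a quotient bigraph. One then determines which valuations
contribute, splits the corresponding quotients into two factors, and treats
bridges and vanishing Laman numbers separately.

A second proof is due to Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith
\cite[Theorems~1.3 and~1.4]{CDG25b}, building on~\cite{CDG25a}. They identify
the Laman number with a stable intersection of Bergman fans, and derive the
recursion by tropical intersection theory. Their recursion holds more generally
for pairs of matroids, realizable or not.

\subsection*{Our contribution}
We prove the recursion of~\cite{CGG18} in its full generality
(Theorem~\ref{theorem:recursion}) without following any solution through a
degeneration. First we write the Laman number as an explicit sum over the
orderings of the edges (Proposition~\ref{proposition:sum}). The summands depend
on variables~$z_e$, one for each edge, but the sum does not. Then we let one
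variable~$z_{\bar e}$ tend to infinity. Each ordering breaks at~$\bar e$ into two
shorter ones, and the sum turns into the recursion. Valuations, lifting and
tropical intersections do not occur, and neither bridges nor vanishing Laman
numbers need lemmas of their own. Beyond basic algebraic geometry, the only
result we quote is Bott's residue formula~\cite{Bot67}, in the case of isolated
fixed points.

The geometric construction is borrowed from Berget, Eur, Spink and
Tseng~\cite{BEST23}. Our vector bundle is the direct sum of two of their
tautological quotient bundles on the permutohedral variety, one of them pulled
back by the Cremona involution, and they already use sums over fixed points to
prove a deletion-contraction relation leading to the Tutte polynomial. The sum
over orderings could also be deduced from their Theorem~C together with
\cite[Theorem~1.3 and Section~1.4]{CDG25b}; we obtain it directly from the
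equations of the cycles. Root counts by means of toric vector bundles are studied
in general in~\cite{KKS25,Che26}. As far as we know, the sum has not been written
down for Laman numbers before, and the derivation of the recursion from it is
new.

\subsection*{Structure of the paper}
Section~\ref{bigraphs} recalls the definitions. Section~\ref{orderings} proves
the sum over orderings and contains all the geometry. Section~\ref{recursion}
deduces the recursion by an elementary computation. Section~\ref{computation},
which is not needed for the proof, turns the sum into an algorithm.

\section{Bigraphs and their Laman numbers}
\label{bigraphs}

In this section we recall the notions of~\cite{CGG18} that are needed to state
the recursion. Graphs are finite; they may be disconnected and may have
self-loops and multiple edges. The \emph{dimension} $\dim(G)$ of a graph~$G$ is
its number of vertices minus its number of connected components. Products and
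quotients of vectors are taken coordinate by coordinate.

\begin{definition}
A \emph{bigraph} $B=(G,H)$ consists of two graphs with a common set of
edges~$\edg$, whose elements are the \emph{biedges}. For $\edg\neq\emptyset$ we
put
\[
 \delta(B) := |\edg|+1-\dim(G)-\dim(H),
\]
and we call $B$ \emph{pseudo-Laman} if $\delta(B)=0$.
\end{definition}

Orient the edges of~$G$ arbitrarily. An assignment of complex numbers~$p_v$ to
the vertices gives a vector in~$\C^{\edg}$, whose entry at an edge from~$u$
to~$v$ is $p_u-p_v$. These vectors form a subspace $U_G\subseteq\C^{\edg}$. It
has dimension~$\dim(G)$, because the zero vector arises exactly when $p$ is
constant on each component. We define $U_H$ in the same way.

\begin{definition}
The \emph{Laman number} $\Lam(B)$ is the number of points in a general fiber of
the rational map
\[
 f_B\colon\p(U_G)\times\p(U_H)\dashrightarrow\p(\C^{\edg}),\qquad
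 ([x],[y])\longmapsto[xy].
\]
Thus it is the degree of~$f_B$ if $f_B$ is dominant, and zero otherwise.
\end{definition}

Reversing an edge only changes the sign of a coordinate of~$f_B$, so the
orientations do not affect~$\Lam(B)$. The dimension of the target minus that of
the source is~$\delta(B)$, hence
\begin{equation}
\label{equation:positive}
 \Lam(B)=0\quad\text{if }\delta(B)>0.
\end{equation}

\begin{remark}
For a Laman graph~$G$, the number $\Lam((G,G))$ counts realizations. Indeed,
replace the coordinates $(\xi,\eta)$ of the complex plane by $\xi+i\eta$ and
$\xi-i\eta$. Up to translations, a realization with squared edge
lengths~$\lambda$ becomes a pair $(x,y)\in U_G\times U_G$ with $xy=\lambda$.
Rotations act by $(x,y)\mapsto(cx,y/c)$ with $c\in\C^*$, and their orbits are the
points of~$f_{(G,G)}^{-1}([\lambda])$.
\end{remark}

\begin{definition}
For $\cM\subseteq\edg$, let $G/\cM$ and $G\setminus\cM$ be the graphs that arise
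from~$G$ by contracting and by deleting the edges in~$\cM$, respectively. All
other edges are kept, even if they become self-loops; isolated vertices play no
role. We obtain two bigraphs with biedges $\edg\setminus\cM$:
\[
 \lB{\cM}:=(G/\cM,\;H\setminus\cM),\qquad
 \rB{\cM}:=(G\setminus\cM,\;H/\cM).
\]
\end{definition}

\section{A sum over orderings}
\label{orderings}

In this section $B=(G,H)$ is a bigraph with $n\geq1$ biedges; self-loops are
allowed. We attach to~$B$ a rational function~$\Phi(B)$ in variables
$(z_e)_{e\in\edg}$, and we show that it is the constant~$\Lam(B)$ when $B$ is
pseudo-Laman.

\begin{definition}
Let $\pi=(e_1,\dotsc,e_n)$ be an ordering of~$\edg$. Let $I(\pi)$ be the set of
biedges~$e$ whose endpoints in~$G$ are joined by a path of edges that come
\emph{before}~$e$. Let $J(\pi)$ be the set of biedges~$e$ whose endpoints in~$H$
are joined by a path of edges that come \emph{after}~$e$. Paths of length zero
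are allowed. We set
\[
 \varphi_B(\pi):=
 \frac{\prod_{e\in I(\pi)}z_e\;\prod_{e\in J(\pi)}(-z_e)}
      {(z_{e_2}-z_{e_1})(z_{e_3}-z_{e_2})\dotsm(z_{e_n}-z_{e_{n-1}})},
 \qquad
 \Phi(B):=\sum_{\pi}\varphi_B(\pi),
\]
where the sum runs over all $n!$ orderings.
\end{definition}

If the edges of~$G$ are inserted in the order~$\pi$, the number of components
drops by one exactly at the edges outside~$I(\pi)$. The same holds for $H$
and~$J(\pi)$ in the reverse order. Therefore
\begin{equation}
\label{equation:sizes}
 |I(\pi)|=n-\dim(G),\qquad |J(\pi)|=n-\dim(H),
\end{equation}
and so $\varphi_B(\pi)$ is homogeneous of degree~$\delta(B)$.

\begin{example}
Let $G=H$ be a triangle with edges $1,2,3$. For $\pi=(1,2,3)$ we have
$I(\pi)=\{3\}$ and $J(\pi)=\{1\}$, so
\[
 \varphi_B(\pi)=\frac{z_1z_3}{(z_2-z_1)(z_2-z_3)}.
\]
This is the value at~$0$ of one of the three Lagrange basis polynomials with
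nodes $z_1,z_2,z_3$. These polynomials add up to~$1$, and each of them arises
from two orderings. Hence $\Phi(B)=2$, the number of realizations of a triangle.
\end{example}

We are going to recognize $\Phi(B)$ as an instance of the following classical
formula. If $s\in\C^*$ acts on a vector space~$V$ by the diagonal matrix with
entries $s^{m_1},\dotsc,s^{m_r}$, we call the integers~$m_i$ the \emph{weights}
of~$V$ and write $w(V):=m_1\dotsm m_r$.

\begin{bott}
Let $X$ be a smooth complex projective variety on which $\C^*$ acts algebraically
with finitely many fixed points, and let $Q$ be an equivariant vector bundle of
rank~$\dim X$. If a section of~$Q$, not necessarily invariant, has only simple
zeros, then the number of its zeros is
\[
 \sum_{p\ \mathrm{fixed}}\frac{w(Q_p)}{w(T_pX)}.
\]
\end{bott}

Both numbers equal the degree of the top Chern class of~$Q$. For the zeros see
\cite[Section~14.1]{Ful98}; for the sum see~\cite{Bot67},
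\cite[Theorem~2.2]{ES96} or \cite[Theorem~3]{EG98}.

To apply the formula, observe that if $a,b\in(\C^*)^{\edg}$, then the solutions
of $xy=ab$ are the pairs $x=ta$, $y=b/t$ with $t\in(\C^*)^{\edg}$. So we have to
count the points~$[t]$ of the torus $\T:=(\C^*)^{\edg}/\C^*$ for which
$ta\in U_G$ and $b/t\in U_H$. We compactify the torus, and we express these
conditions as the vanishing of a section.

Embed $\T$ in a product of projective lines by means of all the ratios $t_e/t_f$
with $e\neq f$, and let $X$ be its closure. This is the \emph{permutohedral
variety}. For an ordering $\pi=(e_1,\dotsc,e_n)$, let $X_\pi\subseteq X$ be the
open subset where $t_{e_j}/t_{e_k}\neq\infty$ for all $j<k$.

\begin{lemma}
\label{lemma:charts}
The sets~$X_\pi$ cover~$X$, and the functions $u_k:=t_{e_k}/t_{e_{k+1}}$ for
$1\leq k<n$ define an isomorphism $X_\pi\cong\C^{n-1}$. In particular, $X$ is
smooth. The origins~$o_\pi$ of these charts are pairwise distinct.
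\end{lemma}
\begin{proof}
A point of~$X$ is the limit of a sequence in~$\T$. Along a subsequence we have
$|t_{e_1}|\leq\dotsb\leq|t_{e_n}|$ for a single ordering~$\pi$, so the limit lies
in~$X_\pi$. For $j<k$ we have $t_{e_j}/t_{e_k}=u_j\dotsm u_{k-1}$, and the other
ratios are the reciprocals of these. Hence $\T$ is the graph
over~$(\C^*)^{n-1}$ of a morphism defined on all of~$\C^{n-1}$, and $X_\pi$ is
the graph over~$\C^{n-1}$. Finally, $o_\pi$ determines~$\pi$, because $t_e/t_f$
vanishes at~$o_\pi$ exactly when $e$ comes before~$f$.
\end{proof}

\begin{lemma}
\label{lemma:bundle}
Let $W:=\C^{\edg}\times\C^{\edg}$. There is a vector subbundle
$L\subseteq X\times W$ whose fiber over $[t]\in\T$ is
\[
 L_{[t]}=\{(a,b)\in W \,:\, ta\in U_G,\ b/t\in U_H\}.
\]
Its fiber over~$o_\pi$ is given by $a_e=0$ for $e\in I(\pi)$ and $b_e=0$ for
$e\in J(\pi)$.
\end{lemma}
\begin{proof}
Fix~$\pi$ and name the biedges so that $\pi=(1,\dotsc,n)$. For $k\in I(\pi)$,
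summing along a path of earlier edges gives a linear relation
$x_k=\sum_{j<k}c_{kj}x_j$ that holds on~$U_G$. Likewise, each $k\in J(\pi)$ gives
a relation $y_k=\sum_{j>k}d_{kj}y_j$ on~$U_H$. Both systems are triangular, hence
independent, so by~\eqref{equation:sizes} they define $U_G$ and~$U_H$.
Substituting $x=ta$ and $y=b/t$, we see that $L_{[t]}$ is defined by
\[
 a_k=\sum_{j<k}c_{kj}\,\frac{t_j}{t_k}\,a_j\quad(k\in I(\pi)),\qquad
 b_k=\sum_{j>k}d_{kj}\,\frac{t_k}{t_j}\,b_j\quad(k\in J(\pi)).
\]
All ratios that occur here are regular on~$X_\pi$ and vanish at~$o_\pi$. Being
triangular, the equations are independent at every point of~$X_\pi$. They
therefore define a subbundle over~$X_\pi$, with the stated fiber over~$o_\pi$.
The subbundles for different orderings agree over the dense set~$\T$, so they
glue.
\end{proof}

Let $Q:=(X\times W)/L$ be the quotient bundle, which has rank $n-1+\delta(B)$.
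Each vector $(a,b)\in W$ induces a section of~$Q$, and this section vanishes
at~$p$ if and only if $(a,b)\in L_p$.

\begin{lemma}
\label{lemma:zeros}
If $B$ is pseudo-Laman, then the section of~$Q$ induced by a general
$(a,b)\in W$ has exactly $\Lam(B)$ zeros, and they are simple.
\end{lemma}
\begin{proof}
The zero scheme of the section is the fiber over~$(a,b)$ of the projection
$L\to W$. The total space~$L$ is smooth of dimension $(n-1)+(n+1)=\dim W$. By
generic smoothness \cite[Corollary~III.10.7]{Har77}, a general fiber is finite
and reduced, possibly empty. The part of~$L$ over $X\setminus\T$ has dimension
less than~$\dim W$, so a general fiber avoids it. Thus the zeros are the points
$[t]\in\T$ with $ta\in U_G$ and $b/t\in U_H$. The map
$[t]\mapsto([ta],[b/t])$ is a bijection from these points to the fiber of~$f_B$
over the general point~$[ab]$; its inverse is $([x],[y])\mapsto[x/a]$.
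\end{proof}

\begin{proposition}
\label{proposition:sum}
If $\delta(B)=0$, then $\Phi(B)=\Lam(B)$. If $\delta(B)<0$, then $\Phi(B)=0$.
\end{proposition}
\begin{proof}
It suffices to check these identities when the~$z_e$ are pairwise distinct
integers, since such points are Zariski dense. Write $s^z:=(s^{z_e})_{e\in\edg}$,
and let $s\in\C^*$ act on $\T$ and on~$W$ by
\[
 s\cdot[t]:=[t/s^z],\qquad s\cdot(a,b):=(s^za,\;b/s^z).
\]
The action rescales each ratio $t_e/t_f$, so it extends to~$X$ and preserves
every chart. It leaves $ta$ and~$b/t$ unchanged, so it preserves~$L$ over~$\T$,
and by continuity over~$X$. Hence $Q$ is equivariant.

In the chart~$X_\pi$ the action multiplies~$u_k$ by $s^{z_{e_{k+1}}-z_{e_k}}$,
and these exponents are nonzero. By Lemma~\ref{lemma:charts}, the fixed points
of~$X$ are therefore the $n!$ origins~$o_\pi$, and $w(T_{o_\pi}X)$ is the
denominator of~$\varphi_B(\pi)$. By Lemma~\ref{lemma:bundle}, the weights
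of~$Q_{o_\pi}$ are $z_e$ for $e\in I(\pi)$ and $-z_e$ for $e\in J(\pi)$, so
$w(Q_{o_\pi})$ is the numerator. Thus the sum over the fixed points is~$\Phi(B)$.

If $\delta(B)=0$, the claim follows from Bott's formula and
Lemma~\ref{lemma:zeros}. If $\delta(B)<0$, add to~$Q$ a trivial bundle of
rank~$-\delta(B)$ with all weights equal to~$1$. This does not change the sum.
The enlarged bundle has rank~$\dim X$ and a section without zeros, so Bott's
formula gives $\Phi(B)=0$.
\end{proof}

\section{The recursion for the Laman number}
\label{recursion}

In this section we deduce \cite[Theorem~4.7]{CGG18} from
Proposition~\ref{proposition:sum}. The recursion stops at two kinds of bigraphs.
If $B$ has a self-loop, then a coordinate of~$f_B$ vanishes identically, and
$\Lam(B)=0$. If $B$ has a single biedge and no self-loop, then $f_B$ maps a point
to a point, and $\Lam(B)=1$. Every other pseudo-Laman bigraph is covered by the
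theorem.

\begin{theorem}
\label{theorem:recursion}
Suppose that the pseudo-Laman bigraph~$B$ has at least two biedges and no
self-loops. Then for every biedge $\bar e\in\edg$ we have
\begin{equation}
\label{equation:recursion}
 \Lam(B)=\Lam\bigl(\lB{\{\bar e\}}\bigr)+\Lam\bigl(\rB{\{\bar e\}}\bigr)
 +\sum_{(\cM,\cN)}\Lam\bigl(\lB{\cM}\bigr)\cdot\Lam\bigl(\rB{\cN}\bigr),
\end{equation}
where the sum runs over the pairs of subsets of~$\edg$ such that
\begin{itemize}
 \item $\cM\cup\cN=\edg$ and $\cM\cap\cN=\{\bar e\}$;
 \item $|\cM|\geq2$ and $|\cN|\geq2$;
 \item $\lB{\cM}$ and $\rB{\cN}$ are pseudo-Laman.
\end{itemize}
\end{theorem}
\begin{proof}
In this proof we give a bigraph without biedges one empty ordering and the values
$\varphi=\Phi=1$ and $\delta=0$. Then $\varphi$ is still homogeneous of
degree~$\delta$.

Write an ordering of~$\edg$ as $\pi=(\pi',\bar e,\pi'')$. Let $\cM$ consist
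of~$\bar e$ and the biedges in~$\pi'$, and let $\cN$ consist of~$\bar e$ and the
biedges in~$\pi''$. To choose~$\pi$ is the same as to choose a pair $(\cM,\cN)$
satisfying the first condition of the theorem, an ordering~$\pi'$ of the biedges
of~$\rB{\cN}$, and an ordering~$\pi''$ of the biedges of~$\lB{\cM}$.

A biedge in~$\pi'$ comes before all of~$\cN$. Hence its membership in~$I(\pi)$ is
not affected by deleting~$\cN$ from~$G$, and its membership in~$J(\pi)$ is not
affected by contracting~$\cN$ in~$H$. A biedge in~$\pi''$ comes after all
of~$\cM$, so for it we may contract~$\cM$ in~$G$ and delete~$\cM$ from~$H$. It
follows that
\begin{equation}
\label{equation:factorization}
 \varphi_B(\pi)=\varphi_{\rB{\cN}}(\pi')\cdot\alpha\beta\cdot
 \varphi_{\lB{\cM}}(\pi''),
\end{equation}
where $\alpha$ and~$\beta$ collect the factors that involve~$z_{\bar e}$:
\[
 \alpha=\frac{(z_{\bar e})^{i}}{z_{\bar e}-z_{e'}},\qquad
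 \beta=\frac{(-z_{\bar e})^{j}}{z_{e''}-z_{\bar e}}.
\]
Here $e'$ and~$e''$ are the predecessor and the successor of~$\bar e$, and
$i,j\in\{0,1\}$ record whether $\bar e$ lies in $I(\pi)$ and in~$J(\pi)$,
respectively. If $\bar e$ comes first, then $\bar e\notin I(\pi)$ because it is
not a self-loop, and \eqref{equation:factorization} holds with $\alpha=1$.
Likewise $\beta=1$ if $\bar e$ comes last.

Now let $z_{\bar e}\to\infty$, keeping the other variables fixed and distinct.
Each of $\alpha$ and~$\beta$ either has degree~$0$ and tends to~$1$, or has
degree~$-1$ and tends to~$0$. Since $\delta(B)=0$, comparing degrees
in~\eqref{equation:factorization} gives
\begin{equation}
\label{equation:degrees}
 \delta\bigl(\lB{\cM}\bigr)+\delta\bigl(\rB{\cN}\bigr)=-\deg(\alpha\beta)\geq0.
\end{equation}
So $\alpha\beta$ tends to~$1$ if the left-hand side of~\eqref{equation:degrees}
is zero, and to~$0$ otherwise. By Proposition~\ref{proposition:sum}, the sum
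of~\eqref{equation:factorization} over all~$\pi$ is the constant~$\Lam(B)$. In
the limit we get
\begin{equation}
\label{equation:limit}
 \Lam(B)=\sum\Phi\bigl(\lB{\cM}\bigr)\cdot\Phi\bigl(\rB{\cN}\bigr),
\end{equation}
summed over the pairs with $\cM\cup\cN=\edg$, $\cM\cap\cN=\{\bar e\}$ and
$\delta(\lB{\cM})+\delta(\rB{\cN})=0$.

We evaluate the summands by Proposition~\ref{proposition:sum}. Let
$|\cM|,|\cN|\geq2$. Either both bigraphs are pseudo-Laman, and the summand is
$\Lam(\lB{\cM})\cdot\Lam(\rB{\cN})$, or one of them has $\delta<0$, and the
summand is zero. This yields the sum in~\eqref{equation:recursion}. For the pair
$(\{\bar e\},\edg)$, the bigraph $\rB{\cN}$ has no biedges, so
$\delta(\lB{\{\bar e\}})\geq0$ by~\eqref{equation:degrees}. If equality holds,
the pair contributes $\Lam(\lB{\{\bar e\}})$ to~\eqref{equation:limit}. If not,
it contributes nothing, and $\Lam(\lB{\{\bar e\}})=0$
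by~\eqref{equation:positive}. In the same way, the only remaining pair
$(\edg,\{\bar e\})$ contributes~$\Lam(\rB{\{\bar e\}})$.
\end{proof}

\section{A computational consequence}
\label{computation}

The sum in Proposition~\ref{proposition:sum} has $n!$ terms, but it can be
evaluated by the dynamic programming scheme that Held and Karp~\cite{HK62} used
for the traveling salesman problem.

\begin{corollary}
The Laman number of a pseudo-Laman bigraph with $n$ biedges can be computed with
$O(n^22^n)$ arithmetic operations on rational numbers.
\end{corollary}
\begin{proof}
Give the~$z_e$ the values $1,\dotsc,n$. The factor that a biedge~$e$ contributes
to the numerator of~$\varphi_B(\pi)$ depends only on~$e$ and on the set~$S$ of
biedges up to and including~$e$. Call it~$g(S,e)$; it is found by two
connectivity tests. Put $F(\{e\},e):=g(\{e\},e)$ and, for $e\in S$ and
$|S|\geq2$,
\[
 F(S,e):=g(S,e)\sum_{f\in S\setminus\{e\}}
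 \frac{F(S\setminus\{e\},f)}{z_e-z_f}.
\]
Expanding this definition gives $\sum_{e}F(\edg,e)=\Phi(B)=\Lam(B)$. There are
$n2^{n-1}$ pairs $(S,e)$, and each takes $O(n)$ operations.
\end{proof}

\end{document}
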